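# Unitarity of extremal representations of minimal W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Kac, Möseneder Frajria and Papi that the extremal (massless) highest weight modules over unitary minimal W-algebras are unitary, in both the Neveu–Schwarz and the Ramond sector. The open cases were $spo(2|m)$ with $m\ge5$, $F(4)$ and $G(3)$. For $spo(2|m)$ we let the W-algebra act on the $so(M)$-invariants of a fermionic Fock space coupled to currents of $so(M,1)$, and obtain the missing modules from the discrete series of $Spin(2n,1)$. For $F(4)$ and $G(3)$ we construct an operator with positive spectrum and non-negative Hermitian part. This completes the classification of unitary highest weight modules over these algebras.

## 0 Introduction

The minimal W-algebras $W^k_{\min}(\mathfrak g)$ arise from basic Lie superalgebras by quantum Hamiltonian reduction [KW]. They include the $N=1,2,3,4$ and big $N=4$ superconformal algebras, the $SO(m)$-superconformal algebras of Knizhnik and Bershadsky [Kz, Be], and two exceptional algebras with 7 and 8 supersymmetries.

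Kac, Möseneder Frajria and Papi classified their unitary highest weight modules, with one exception [KMP1, KMP2, KMP3]. For certain weights of the current subalgebra, called *extremal*, only one value of the lowest energy is compatible with unitarity. They conjectured that this value does give a unitary module. The conjecture is known for the $N=3$, $N=4$ and big $N=4$ algebras [ET, Mi, GPTV, KMP1, KMP2, KMP4]. To our knowledge it was open for $spo(2|m)$ with $m\geq5$, for $F(4)$ and for $G(3)$.

The general proof of unitarity starts from a free field module of large energy and lowers the energy along a half-line. An extremal weight has no such half-line. Our Theorem 1.2 proves the conjecture in all the remaining cases. Some extremal modules are limits of non-extremal ones, and the main work concerns the others.

For $spo(2|m)$ we use the idea of Kac, Wang and Yan [KWY] (see also [KR, W]). They realized unitary modules over the classical subalgebras of $W_{1+\infty}$ as multiplicity spaces of orthogonal and spin groups in fermionic Fock spaces. The size of the group fixes the central charge, a change in the moding of the fermions gives further modules, and highest weight vectors are read off from Young diagrams.

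We let $so(M)$ act on $mM$ fermions, where $M$ is the level of the currents. To obtain fields of weight $3/2$ we add currents of $so(M,1)$. At one negative level the invariant fields satisfy the Knizhnik–Bershadsky relations modulo null fields. The ambient form is indefinite, but this level is also the one at which a no-ghost theorem holds. The discrete series of $Spin(2n,1)$ then supplies the required modules.

For $F(4)$ and $G(3)$ we have no such realization. There we tensor the module with fermions and decompose it under the diagonal currents. On the multiplicity spaces we construct an operator that is not self-adjoint, and deduce unitarity from its spectrum by Lyapunov's lemma.

Several ingredients have precedents. The no-ghost argument is that of Frenkel, Garland and Zuckerman [FGZ], applied to non-compact cosets in [BH]. The $so(2,1)$ currents were used for the $N=2$ algebra in [DPL], and the zero mode form of our supercurrents appears for spinning particles in [BCL]. For the $N=1$ algebra, the operator of Section 5 comes from the two commuting Virasoro fields of [BBFLT]. The estimates there are analogues of the Dirac inequality as used in [EHW].

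Section 1 states the result and reduces it to a special class of weights. Sections 2, 3 and 4 treat $spo(2|m)$. Section 5 treats $F(4)$ and $G(3)$.

## 1 Minimal W-algebras and their extremal modules

### 1.1 The algebras

Let $\mathfrak g$ be $spo(2|m)$ with $m\ge5$, $G(3)$ or $F(4)$. The centralizer $\mathfrak s$ of the minimal $sl_2$ is, respectively, $so(m)$, $G_2\subset so(7)$ or $spin(7)\subset so(8)$. Let $U=\mathbb C^m$ be the corresponding orthogonal representation, so that $m=7,8$ in the last two cases.

For the form $(X,Y)=\frac12\mathrm{tr}_U XY$ the long roots have square length 2. Denote by $\theta,\rho,h$ the highest root, the Weyl vector and the dual Coxeter number of $\mathfrak s$, and put $c(\lambda)=(\lambda,\lambda+2\rho)$. The two highest weights of $U$ are
$$\xi=\tfrac12(\theta+\alpha),\qquad \xi'=\tfrac12(\theta-\alpha),$$
where $\alpha$ is the only simple root not orthogonal to $\xi$. Put
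$$\delta=|\xi|^2-\tfrac12=\tfrac14|\alpha|^2,\qquad u=\frac1{2|\xi|^2}.$$
Thus $\delta=\frac12,\frac16,\frac14$ in the three cases.

The algebra $W=W^k_{\min}(\mathfrak g)$ is freely generated by a Virasoro field $L$, currents $J(X)$ $(X\in\mathfrak s)$ of level $M$, and odd primary fields $G(x)$ $(x\in U)$ of weight $3/2$. Here $k=-u(M+1)$, and the unitary range is $M\in\mathbb Z_+$. For $M=0$ the simple quotient is $\mathbb C$, so we assume $M\ge1$. Put $p=M+h$.

We write $G^i$ for the fields attached to an orthonormal basis and $G^\eta$ for the field attached to a unit vector of weight $\eta$. They are normalized so that $G^i_{(0)}G^i-2L$ is an expression in the currents. A module is *unitary* if it has a positive definite Hermitian form for which
$$L_s^\dagger=L_{-s},\qquad (G^i_s)^\dagger=G^i_{-s},\qquad J(X)_s^\dagger=-J(X)_{-s}\quad(X\text{ real}).$$

### 1.2 The main theorem

In the Neveu–Schwarz (NS) sector, $L(\nu,\ell)$ denotes the irreducible module generated by a vector $v$ of $\mathfrak s$-weight $\nu$ and $L_0$-eigenvalue $\ell$, killed by all positive modes and by the positive root vectors of $\mathfrak s$. In the Ramond (R) sector the $G^i$ have integer modes. For odd $m$ we define $L_R(\nu,\ell)$ in the same way, requiring also that $G^\eta_0v=0$ for $\eta>0$.

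Let $P_M$ be the set of dominant integral weights with $(\nu,\theta)\le M$. In the NS sector one has [KMP1]
$$G^{-\xi}_{1/2}G^{\xi}_{-1/2}v=2(\ell-A(\nu))v,\qquad A(\nu)=\frac{c(\nu)+2u(\xi,\nu)\big(M-2\delta-(\xi,\nu)\big)}{2(p-1)}. \tag{1.1}$$
A weight $\nu\in P_M$ is *extremal* if $(\nu,\theta)=M$. For odd $m$ it is *Ramond extremal* if it is orthogonal to the short simple root.

**Theorem 1.1** ([KMP1, KMP2, KMP3]).

1. *If $L(\nu,\ell)$ is unitary, then $\nu\in P_M$ and $\ell\ge A(\nu)$, with equality when $\nu$ is extremal. For non-extremal $\nu$ these conditions are sufficient.*
2. *For odd $m$ the same holds for $L_R(\nu,\ell)$ and Ramond extremal weights, with a bound $A_R(\nu)$. For Ramond extremal $\nu$, this is the value of $\ell$ for which $(G_0^0)^2v=0$.*
3. *For even $m$, unitarity of the Ramond extremal modules is equivalent, by spectral flow, to unitarity of the extremal NS modules.*

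**Theorem 1.2.** *All extremal modules, in both sectors, are unitary. Hence the necessary conditions of Theorem 1.1 are sufficient.*

By Theorem 1.1 it is enough to find, for each extremal $\nu$, some unitary highest weight module of weight $\nu$. The R sector needs attention only for odd $m$.

### 1.3 Reduction to isolated weights

**Proposition 1.1.** *If $\nu$ is extremal and $(\nu,\alpha)>0$, then $L(\nu,A(\nu))$ is unitary.*

*Proof.* The weight $\nu_0=\nu-\xi$ lies in $P_M$ and is not extremal. Identify the Verma modules of highest weight $(\nu_0,\ell)$ by means of a PBW basis. The vector $w=G^\xi_{-1/2}v$ spans the subspace of level $1/2$ and weight $\nu$. For weight reasons it is killed by all raising operators except $G^{-\xi}_{1/2}$, whose action is given by (1.1).

For a polynomial $a$ in the modes, let $\varphi_\ell(a)$ be the coefficient of $w$ in $aw$. It is a polynomial in $\ell$. For $\ell>A(\nu_0)$, Theorem 1.1 gives $\varphi_\ell(a^\dagger a)=\|aw\|^2/\|w\|^2\ge0$. This inequality persists at $\ell=A(\nu_0)$. There $w$ is a highest weight vector, and $\varphi_\ell(a^\dagger a')$ is the invariant form on the module it generates. The irreducible quotient of that module is therefore unitary. ∎

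We call $\nu$ *isolated* if $(\nu,\theta)=M$ and $(\nu,\alpha)=0$. It remains to treat the isolated weights and, for odd $m$, the Ramond extremal ones.

## 2 Realization of $W$ for $spo(2|m)$

### 2.1 Relations

In Sections 2–4 we take $\mathfrak g=spo(2|m)$ and put
$$t=M+m-3,\qquad \kappa=-(2M+m-4).$$
The currents $J^{ij}=-J^{ji}$ and the fields $G^i$ satisfy [Kz, Be, KW]
$$\begin{aligned}[J^{ij}{}_\lambda J^{kl}]&=\delta^{jk}J^{il}-\delta^{ik}J^{jl}-\delta^{jl}J^{ik}+\delta^{il}J^{jk}+M\lambda(\delta^{jk}\delta^{il}-\delta^{ik}\delta^{jl}),\\ [J^{ij}{}_\lambda G^k]&=\delta^{jk}G^i-\delta^{ik}G^j,\end{aligned}\tag{2.1}$$
$$[G^i{}_\lambda G^j]=\delta^{ij}\Big(2L+\frac1{2t}\sum_lQ^{ll}-\frac{\kappa M}{2t}\lambda^2\Big)-\frac\kappa t\Big(\lambda+\frac\partial2\Big)J^{ij}-\frac1tQ^{ij},\tag{2.2}$$
where $Q^{ij}=\frac12\sum_l(:\!J^{il}J^{jl}\!:+:\!J^{jl}J^{il}\!:)$.

**Lemma 2.1.** *Elements $J^{ij},G^i,L$ of a vertex superalgebra that satisfy (2.1) and (2.2) define a homomorphism from $W$.*

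*Proof.* The Jacobi identity for $(G^i,G^i,J^{kl})$ computes $[L_\lambda J^{kl}]$ from (2.1) and (2.2). The identity for $(G^i,G^i,G^j)$ with $j\ne i$ computes $[L_\lambda G^j]$, because $[G^i{}_\lambda G^j]$ involves only currents. Then (2.2) gives $[L_\lambda L]$. The same computations hold in $W$, so their results are the remaining defining brackets of $W$. Being freely generated, $W$ is universal for these brackets [DK]. ∎

### 2.2 Currents and fermions

Take currents $A^{ab}$ $(0\le a,b\le M)$ of $so(M+1)$, with the brackets (2.1) at level $\kappa$, and put $P^a=A^{0a}$. Take also fermions with $[\psi^{ia}{}_\lambda\psi^{jb}]=\delta^{ij}\delta^{ab}$. We call $i=1,\dots,m$ the *flavor* and $a=1,\dots,M$ the *color*. From now on $a,b\geq1$. Define
$$J^{ij}=\sum_a:\!\psi^{ia}\psi^{ja}\!:,\qquad G^i=\frac1{\sqrt t}\sum_aP^a\psi^{ia},\qquad C^{ab}=A^{ab}+\sum_i:\!\psi^{ia}\psi^{ib}\!:.$$
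The $C^{ab}$ are currents of $so(M)$ of level $\kappa+m=-2(M-2)$. They commute with $J^{ij}$ and $G^i$, and (2.1) holds. Put
$$N^{ij}=\sum_{a<b}C^{ab}_{(-1)}(\psi^{ia}\psi^{jb}-\psi^{ib}\psi^{ja}),$$
and let $N_0^{ij}$ be the traceless part of this symmetric matrix.

**Lemma 2.2.** *The subalgebra generated by $J^{ij}$ and $G^i$ contains an element $L$ for which (2.2) holds with $-N_0^{ij}/t$ added to the right-hand side.*

*Proof.* Introduce the normally ordered expressions
$$S^{ij}=\tfrac12\sum_a(\partial\psi^{ia}\psi^{ja}+\partial\psi^{ja}\psi^{ia}),\quad R^{ij}=\sum_{l,a,b}\psi^{ia}\psi^{la}\psi^{jb}\psi^{lb},\quad E^{ij}=\sum_{a,b}A^{ab}\psi^{ia}\psi^{jb}.$$
Since $[P^a{}_\lambda P^b]=-A^{ab}-\kappa\lambda\delta^{ab}$, Wick's theorem gives
$$t[G^i{}_\lambda G^j]=\delta^{ij}\Big(\sum_aP^aP^a-\tfrac12\kappa M\lambda^2\Big)-\kappa\Big(\lambda+\frac\partial2\Big)J^{ij}-\kappa S^{ij}-E^{ij}.$$
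Commuting the $(-1)$-modes past the fermions gives
$$N^{ij}=E^{ij}-2(M-1)S^{ij}-R^{ij},\qquad Q^{ij}=R^{ij}-(m-2)S^{ij}-\delta^{ij}\sum_lS^{ll}.$$
As $-\kappa=2(M-1)+(m-2)$, we obtain
$$-\kappa S^{ij}-E^{ij}=-Q^{ij}-N^{ij}-\delta^{ij}\sum_lS^{ll}.$$
This proves the traceless part of the assertion. Define $L$ by the trace of (2.2). ∎

### 2.3 Multiplicity spaces

Write $M=2n+\epsilon$ with $\epsilon\in\{0,1\}$, and let $K=Spin(2n)$. The fermions have modes in $\mathbb Z+\frac12$ in the NS sector and in $\mathbb Z$ in the R sector. If $M$ is odd, we also twist by the reflection in the last color. This shifts by $\frac12$ the modes of $\psi^{iM}$, $P^M$ and $A^{aM}$. It does not affect $J^{ij}$ or $G^i$.

The zero modes of the $A^{ab}$ and $P^a$ span $so(2n+1)$, with the real form $so(2n,1)$ spanned by $A^{ab}_0$ and $\sqrt{-1}P^a_0$. Let $\pi$ be an irreducible unitary $(so(2n+1),K)$-module for this real form; for $n=0$ take $\pi=\mathbb C$. Let $V(\pi)$ be the module of level $\kappa$ induced from $\pi$, and let $F$ be a positive definite Fock space for the fermions. The space
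$$X=V(\pi)\otimes F$$
has a Hermitian form for which $P^a$ and $\psi^{ia}$ are Hermitian and $A^{ab}$ is skew-Hermitian.

Let $\mathfrak a=\bigoplus_s\mathfrak a_s$ be the loop algebra of the modes $C^{ab}_s$, so that $\mathfrak a_0$ is the complexified Lie algebra of $K$. Let $Z\subset X$ be the subspace killed by $\mathfrak a_{\ge0}$. Denote by $Y(\pi)$ the quotient of $Z$ by the radical of the form on $Z$.

**Proposition 2.1.** *The space $Y(\pi)$ is a $W$-module in the chosen sector, and its Hermitian form is invariant.*

*Proof.* The modes of $J^{ij}$ and $G^i$ preserve $Z$ and have the required adjoints. So they preserve the radical.

For $b=\psi^{ia}\psi^{ja'}-\psi^{ia'}\psi^{ja}$, the field of $C^{aa'}_{(-1)}b$ is the normally ordered product $:\!C^{aa'}(z)b(z)\!:$. If $C^{aa'}$ is twisted, there are in addition multiples of the fields of $C^{aa'}_{(r)}b$, $r\ge0$ [BK]. The normally ordered product has zero matrix coefficients between vectors of $Z$. Further, $C^{aa'}_{(0)}b=0$, the vector $C^{aa'}_{(1)}b$ is a multiple of $\delta^{ij}$ times the vacuum, and the higher products vanish.

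Thus $N_0^{ij}$ acts by zero on $Y(\pi)$, and Lemmas 2.1 and 2.2 apply. The relation $L_s^\dagger=L_{-s}$ follows from (2.2). ∎

## 3 Positivity of the multiplicity spaces

In this section we assume that the infinitesimal character $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ of $\pi$ is real and satisfies
$$|\Lambda_a|\le t/2\quad\text{for all }a.\tag{3.1}$$

Let $E=\bigoplus E_d$ be a graded $K$-module with a non-degenerate invariant Hermitian form and finite multiplicities in each degree. Write $E_d$ as a sum of a positive and a negative submodule, and put $\mathrm{sig}\,E=\sum_d q^d(E_d^+-E_d^-)$. This is multiplicative in tensor products.

We abbreviate $\mathrm{Sym}(zE)=\sum_j z^j\,\mathrm{Sym}^jE$, and similarly for exterior powers. Let $\mathfrak p_s$ be the span of the modes $P^a_s$.

**Lemma 3.1.** *The form on $V(\pi)$ is non-degenerate, and*
$$\mathrm{sig}\,V(\pi)=\pi\cdot\prod_{s>0}\mathrm{Sym}(q^s\mathfrak p_s)\,\mathrm{Sym}(-q^s\mathfrak a_s).$$

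*Proof.* Note that $\kappa+M-1=-t$. Replace $t$ by an arbitrary real $t'\ge t$, and the level by $1-M-t'$.

Suppose that the radical is non-zero. Its lowest component has some degree $d>0$ and is killed by all positive modes. By the Sugawara formula, the Casimir operator of $so(2n+1)$ acts on it by its value on $\pi$ minus $2t'd$.

The degree $d$ part of $V(\pi)$ is $\pi\otimes E$, where $E$ is finite-dimensional and its weights satisfy $\sum_a|\beta_a|\le2d$. By Kostant's theorem [Ko], the Casimir eigenvalues on $\pi\otimes E$ differ from the one on $\pi$ by numbers of the form $|\Lambda+\beta|^2-|\Lambda|^2$. Such a number is zero if $\beta=0$. Otherwise, by (3.1), it is at least $-2td+|\beta|^2>-2t'd$. This is a contradiction.

So the signature does not depend on $t'\ge t$. Divide the creation operators by $\sqrt{t'}$ and let $t'\to\infty$. The form tends to the Fock form, in which the $P^a_{-s}$ have positive norm and the $A^{ab}_{-s}$ have negative norm. ∎

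**Theorem 3.1.** *Under (3.1) the module $Y(\pi)$ is unitary.*

*Proof.* Choose a real basis of $so(M)$ adapted to the twist, with currents $C_\mu$ and structure constants $f^\omega_{\mu\nu}$. Let $\Omega$ be the Fock space of ghosts $b_{\mu,s}$, $c^\mu_s$ with $s\ne0$, moded like $C_\mu$. On $\mathcal C=(X\otimes\Omega)^K$ we have the relative semi-infinite differential [Fe, FGZ]
$$d=\sum c^\mu_{-s}C_{\mu,s}-\tfrac12\sum f^\omega_{\mu\nu}:\!c^\mu_{-s}c^\nu_{-s'}b_{\omega,s+s'}\!:.$$

The cocycle of the ghost representation is given by the Killing form $2(M-2)(\cdot,\cdot)$. This also holds in the twisted case: for $x,y$ odd under the reflection, $\mathrm{ad}\,x\,\mathrm{ad}\,y$ has equal traces on the two eigenspaces. The cocycle cancels the level of $C$, so $d^2=0$.

Put $b_{\mu,s}^\dagger=-b_{\mu,-s}$ and $(c_s^\mu)^\dagger=-c^\mu_{-s}$. This gives a non-degenerate Hermitian form on $\mathcal C$. It pairs opposite ghost numbers, and $d^\dagger=d$. Each energy subspace of $\mathcal C$ is finite-dimensional.

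Filter $\mathcal C$ by the total energy of the $c$-ghosts. The leading differential is the sum of the homology differential of $\mathfrak a_{<0}$ with coefficients in $X$ and the cohomology differential of $\mathfrak a_{>0}$ with trivial coefficients. By the PBW theorem, $X$ is free over $U(\mathfrak a_{<0})$. Hence the cohomology $\mathcal H$ of $\mathcal C$ vanishes in negative ghost number. By duality it vanishes in positive ghost number. So its character equals the Euler characteristic of $\mathcal C$.

Since $\ker d=(\mathrm{im}\,d)^\perp$, the signature of $\mathcal H$ equals that of $\mathcal C$. The $b$- and $c$-ghosts form hyperbolic pairs, so
$$\mathrm{sig}\,\Omega=\prod_{s>0}\textstyle\bigwedge(q^s\mathfrak a_s)\bigwedge(-q^s\mathfrak a_s).$$
The Euler characteristic of $\Omega$ is $\prod_{s>0}\bigwedge(-q^s\mathfrak a_s)^2$. We have $\mathrm{Sym}(zE)\bigwedge(-zE)=1$. By Lemma 3.1, the signature and the Euler characteristic of $\mathcal C$ therefore both equal the $K$-invariant part of
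$$\pi\cdot F\cdot\prod_{s>0}\mathrm{Sym}(q^s\mathfrak p_s)\textstyle\bigwedge(-q^s\mathfrak a_s).$$
Thus $\mathcal H$ is positive definite. For $x\in Z$, the product of $x$ and the ghost vacuum is a cocycle with the same norm as $x$. Hence $(x,x)\ge0$. ∎

## 4 Discrete series and extremal modules for $spo(2|m)$

Let $r=\lfloor m/2\rfloor$ and write $\nu=\sum\nu_i\varepsilon_i$. In the NS sector, $\nu$ is isolated when $\nu_1=\nu_2=M/2$. For odd $m$, it is Ramond extremal when $\nu_r=0$.

**Theorem 4.1.** *For each such $\nu$ there is a module $\pi$ satisfying (3.1) such that $Y(\pi)$ contains a highest weight vector of weight $\nu$. For $n\ge1$, $\pi$ belongs to the discrete series of $Spin(2n,1)$.*

*Proof.* Put $\sigma=0$ in the NS sector and $\sigma=1$ in the R sector, and let $\zeta=\frac\sigma2\sum\varepsilon_i$. Give a mode with index $s$ and flavor weight $\eta$ the *degree* $-s-(\eta,\zeta)$. Put $\varepsilon'_i=\varepsilon_i$ in the NS sector and $\varepsilon_i'=-\varepsilon_{r+1-i}$ in the R sector. The raising operators of $W$ are then the following:

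(a) all modes of negative degree;

(b) the current modes of degree zero with weights $\varepsilon_i'\pm\varepsilon_j'$ $(i<j)$, and, in the NS sector with odd $m$, those with weights $\varepsilon_i'$.

Write $\nu-M\zeta=\sum\mu_i\varepsilon_i'$. If $\mu_r<0$, replace $\varepsilon'_r$ by $-\varepsilon'_r$; this does not change the list (b). In all cases
$$M/2=\mu_1\ge\dots\ge\mu_r\ge0,\qquad\mu_i\in M/2+\mathbb Z.$$
Let $\lambda$ be the Young diagram with columns of lengths $\mu_i-\epsilon/2$. It has exactly $n$ rows, and $\lambda_1\le r$.

*The fermionic vector.* Denote the weights of the first $2n$ colors by $\pm e_1,\dots,\pm e_n$. Measure degrees in $F$ from the ground states. These have flavor weights $M\zeta+\frac\epsilon2\sum\pm\varepsilon'_i$ and color weights $\frac\sigma2\sum\pm e_a$. Let $f_0$ be a ground state with all signs positive.

Let $\chi^{ia}$ be the fermion mode of degree $\frac12$, flavor weight $\varepsilon'_i$ and color weight $e_a$. Put
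$$f=\prod_{(a,i)\in\lambda}\chi^{ia}\,f_0.$$
This vector has degree $|\lambda|/2$, flavor weight $\nu$ and color weight $\hat\lambda=\lambda+\frac\sigma2\sum e_a$.

Each creation operator has degree at least half the sum of the absolute values of its flavor coordinates. The same holds for its color coordinates. Hence $f$ has the least degree possible for its flavor weight, so it is killed by $\mathfrak a_{>0}$. For the same reason it is killed by the degree zero root vectors of weights $\varepsilon_i'+\varepsilon_j'$, $\varepsilon_i'$ and $e_a+e_b$.

The root vectors of weights $\varepsilon_i'-\varepsilon_j'$ $(i<j)$ and $e_a-e_b$ $(a<b)$ kill $f$ because $\lambda$ is a Young diagram. Thus $f$ generates an irreducible $K$-module $E_{\hat\lambda}$, all of whose vectors are killed by $\mathfrak a_{>0}$ and by (b).

*The choice of $\pi$.* Let $n\geq1$. Since $\hat\lambda_n\ge1$, there is a discrete series representation of $Spin(2n,1)$ with infinitesimal character
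$$\Lambda_a=\hat\lambda_a+n-a-\tfrac12$$
that contains $E_{\hat\lambda}$. The highest weight of each of its $K$-types is $\hat\lambda$ plus a sum of positive roots of $so(2n+1)$ [Kn, Theorem 9.20]. Let $\pi$ be its contragredient. Condition (3.1) holds, because
$$0<\Lambda_a\le r+\tfrac\sigma2+n-\tfrac32\le\tfrac12(m+M-3).$$
For $n=0$ take $\pi=\mathbb C$.

*The highest weight vector.* Let $x$ be a non-zero $K$-invariant vector in $\pi\otimes E_{\hat\lambda}$. It lies in $Z$, has positive norm and is killed by (b).

Write $X=\pi\otimes\mathcal O$, where $\mathcal O$ is the space of all bosonic and fermionic oscillators. A color weight $\beta$ of $\mathcal O$ in degree $d$ satisfies $\sum|\beta_a|\le2d+\sigma n/2$. The coordinates of every highest weight of the discrete series add up to at least $|\lambda|+\sigma n/2$. Hence $X^K$ vanishes in degrees below $|\lambda|/2$, and $x$ is killed by (a).

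The vectors of $Y(\pi)$ with this weight and degree that are killed by (a) and (b) form a non-zero finite-dimensional space. The operator $L_0$ is self-adjoint on it, and any eigenvector is a highest weight vector. ∎

Theorems 3.1 and 4.1, together with Proposition 1.1, prove Theorem 1.2 for $spo(2|m)$.

**Remark 4.1.** For $M=1$ the construction uses one twisted boson and, in the NS sector of $W$, $m$ fermions with integer modes. The ground state has energy $(m+1)/16$, which is the value of (1.1) at a spinor weight. We do not claim that $Y(\pi)$ is irreducible in general.

## 5 Extremal modules for $F(4)$ and $G(3)$

In this section $\mathcal L$ is $L(\nu,A(\nu))$ with $\nu$ isolated, or, for $G(3)$, $L_R(\nu,A_R(\nu))$ with $(\nu,\alpha)=0$. It has a non-degenerate invariant Hermitian form with $(v,v)=1$. The vector $G^\xi_{-1/2}v$ in the NS sector, and the vector $G^0_0v$ in the R sector, is singular and hence zero.

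### 5.1 Integrability

**Lemma 5.1.** *The module $\mathcal L$ is integrable over $\widehat{\mathfrak s}$.*

*Proof.* Let $f_i$ be the lowering Chevalley generators of $\widehat{\mathfrak s}$, and $n_i$ the labels of $\nu$ at level $M$. They act locally nilpotently on the modes of $W$. So it suffices to show that the vectors $f_i^{n_i+1}v$ are singular. They are killed by the raising currents. By the $GG$ bracket, it remains to apply the odd raising operators.

In the NS sector this is clear for $i\ne0$. For $i=0$ we have $n_0=0$, and $G^\eta_{1/2}f_0v$ is a multiple of $G^\xi_{-1/2}v$ or of $G^{\xi'}_{-1/2}v$. The first vector is zero. So is the second, since $J_0^{-\alpha}v=0$.

In the R sector the odd raising operators are obtained from $G_0^\alpha$ by brackets with raising currents. This mode commutes with every $f_i$ except $J_0^{-\alpha}$, and $G_0^\alpha J_0^{-\alpha}v$ is a multiple of $G^0_0v=0$. ∎

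Thus
$$\mathcal L=\bigoplus_{\mu\in P_M}C_\mu\otimes L_M(\mu),$$
where $L_M(\mu)$ is the unitary integrable module of level $M$. We must show that the multiplicity spaces $C_\mu$ are positive definite.

### 5.2 The operator $D$

Let $F$ now be the Fock space of $m$ fermions $\varphi^i$, moded like the $G^i$. Its top vector $f_0$ has weight $\rho_F=0$ in the NS sector and $\rho_F=\xi$ in the R sector. A *mode* will mean a pair $(\eta,r)$ for which $\varphi^\eta_{-r}$ is a creation operator: either $r>0$, or $r=0$ and $\eta<0$.

The space $F$ carries currents $j_\varphi$ of level 1 and a Virasoro field $L^F$. Let $L^{(M)},L^{(1)},L^{(M+1)}$ be the Sugawara fields of $J$, of $j_\varphi$ and of the diagonal currents $J+j_\varphi$. Put $\tau=u(p-1)$, $\gamma=(h+1)/3$ and
$$T^C=L-L^{(M)},\qquad T^{\rm cos}=L^{(M)}+L^F-L^{(M+1)},\qquad T^{\rm sm}=L^F-L^{(1)}.$$
Define
$$\Theta=-\sqrt{\tau/2}\,\sum_i\varphi^iG^i-\tau T^C+u(p+1)T^{\rm cos}-2u\gamma T^{\rm sm}.$$
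This field commutes with the diagonal currents. On $\mathcal L\otimes F$ the zero mode of its first term is skew-Hermitian, and the other zero modes are Hermitian.

We recall the free field realization of $W$ [KW, Theorem 5.2]. It uses a boson $\chi$ with $\chi_{(1)}\chi=-2\tau$, currents $I$ of level $M-1$ and $m$ fermions $\psi$. For $U$-valued $x,y$ define $j(x,y)\in\mathfrak s$ by $(j(x,y),X)=\sum x^iX_{ij}y^j$, and put $j_\psi=\frac12j(\psi,\psi)$. In our normalization the realization is
$$\begin{gathered}J=I+j_\psi,\qquad-\tau L=\tfrac14\chi\chi-\tfrac u2(I,I)+\cdots,\\ \sqrt{-2\tau}\,G(x)=\chi\,(x,\psi)+2u\big(I+\tfrac23j_\psi,\,j(x,\psi)\big)+\cdots.\end{gathered}\tag{5.1}$$
The dots stand for multiples of $\partial\chi$, $(\partial\psi,\psi)$ and $(x,\partial\psi)$.

Put $\phi=\sqrt{-1}\,\varphi$ and $\psi^\pm=(\psi\pm\phi)/\sqrt2$. Give $\psi^\pm$ the *charge* $\pm1$. The boson $H=\chi+(\psi^+,\psi^-)$ commutes with the diagonal currents and satisfies $H_{(1)}H=m-2\tau$.

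**Lemma 5.2.** *Under (5.1), for some constants $c_1,c_2$,*
$$\Theta=\tfrac14HH+c_1\partial\chi+c_2\,\partial(\psi^+,\psi^-)+(\text{terms of positive charge}).$$

*Proof.* Modulo terms that contain a derivative, substitution gives
$$\begin{aligned}\Theta\equiv{}&\tfrac14\chi\chi+\tfrac12\chi(\phi,\psi)+\tfrac u2\big(I,j(\psi+\phi,\psi+\phi)\big)\\&+u\Big[\tfrac23(j_\psi,j(\phi,\psi))+\tfrac12(j_\psi,j_\psi)-(j_\psi,j_\varphi)-\tfrac16(j_\varphi,j_\varphi)\Big].\end{aligned}$$
Here $j_\varphi=-\frac12j(\phi,\phi)$ and $(\phi,\psi)=(\psi^+,\psi^-)$.

The module $\bigwedge^2U$ has two irreducible summands. So the projection onto $\mathfrak s$ is a combination of the identity and the invariant 4-form $\omega$. The coefficient of the identity is $2\dim\mathfrak s/(m(m-1))=|\xi|^2$. For anticommuting vectors this reads
$$(j(x,y),j(z,w))=|\xi|^2\big((x,z)(y,w)+(x,w)(y,z)\big)-\omega(x,y,z,w),$$
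with a suitable normalization of $\omega$. The second line of the formula for $\Theta$ therefore equals
$$\tfrac14(\phi,\psi)^2-\tfrac u{24}\,\omega(\psi+\phi,\psi+\phi,\psi+\phi,3\psi-\phi).$$
Thus, modulo derivative terms, $\Theta-\frac14HH$ has positive charge.

Each charge component of $\Theta-\frac14HH$ commutes with the diagonal currents. This excludes $(\partial\psi^-,\psi^-)$. In charge zero it allows only $\partial\chi$ and $\partial(\psi^+,\psi^-)$. ∎

Let $Y(\lambda,N)\subset\mathcal L\otimes F$ be the space of highest weight vectors for the diagonal currents, of weight $\lambda+\rho_F$ and of level $N$ above the top. The operator $T_0^C+T_0^{\rm cos}$ is scalar on it. Put
$$\mathcal K=pT_0^{\rm cos}-\gamma T_0^{\rm sm},\qquad\mathcal K_\lambda=\frac{c(\lambda)}2-\frac{p\,c(\lambda+\rho_F)}{2(p+1)}+\text{const}.$$
The constant is chosen so that, for $\lambda\in P_M$, $\mathcal K_\lambda$ is the eigenvalue of $\mathcal K$ on $v_\lambda\otimes f_0\in L_M(\lambda)\otimes F$. On $Y(\lambda,N)$ define
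$$D=\Theta_0/u+(p-1)(T_0^C+T_0^{\rm cos})-2\mathcal K_\lambda.$$
Its Hermitian part is $2(\mathcal K-\mathcal K_\lambda)$.

We shall need the branching $F=\bigoplus_\omega L_1(\omega)\otimes\mathcal N_\omega$. The field $T^{\rm sm}$ acts on $\mathcal N_\omega$. It is the tricritical Ising field for $G_2$ and the Ising field for $spin(7)$ [SV]. The lowest weights $\Delta_\omega$ of $\mathcal N_\omega$ are as follows.

| Case | Lowest weights |
|---|---|
| $G_2$, NS | $\Delta_0=0$, $\Delta_\xi=1/10$ |
| $spin(7)$, NS | $\Delta_0=0$, $\Delta_\xi=1/16$, $\Delta_{\rm vec}=1/2$ |
| $G_2$, R | $\Delta_\xi=3/80$, $\Delta_0=7/16$ |

The vector class lies in the even part of $F$. In the NS sector $\gamma\Delta_\xi=\frac14-\frac\delta2$.

For $\mu\in P_M$ put
$$a(\mu)=\tfrac12(p-1)-(\xi,\mu+\rho)=\tfrac12\big(M-(\theta,\mu)-(\alpha,\mu+\rho)\big)\in\delta\mathbb Z.$$
Then $a(\nu)=-\delta$ for isolated $\nu$. The value of $\gamma\Delta_\xi$ gives, in the NS sector,
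$$\mathcal K=\mathcal K_{\mu+\xi}+a(\mu)\quad\text{on }v_\mu\otimes\varphi^\xi_{-1/2}f_0.\tag{5.2}$$

**Lemma 5.3.** *Put $z=\frac12(\lambda+\nu)+\rho-\rho_F$. Each eigenvalue of $D$ on $Y(\lambda,N)$ is real and is at least*
$$\sum_{(\eta,r)\in\Sigma}\big((p-1)r-(\eta,z)\big)\tag{5.3}$$
*for some family $\Sigma$ of modes of total weight $\lambda-\nu$, in which each mode occurs at most twice. Moreover $\sum r\le N$, and the bound is strict if $\sum r<N$.*

*Proof.* By (5.1), $\mathcal L\otimes F$ is a subquotient of the tensor product $\mathbb M$ of a Fock space for $\chi$, a Verma module for $I$ and a Fock space for $\psi^\pm$.

By Lemma 5.2, $\Theta_0$ is triangular with respect to the charge $q$. Its eigenvalues have the form
$$\text{const}+u\big(\tfrac12|\xi|^2q^2+yq\big)+(\tfrac m2-\tau)N_1.$$
Here $y$ is a constant and $N_1$ is the level in the oscillators of $H$. If $m=2\tau$ we may take $N_1=0$. Adding the scalar terms, we find that the eigenvalues of $D$ are
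$$\Phi(q)+(p-1)(N-N_1)+\frac m{2u}N_1-(\lambda-\nu,z),\tag{5.4}$$
where $\Phi(q)=\frac12|\xi|^2q^2+yq+\text{const}$.

We claim that $\Phi(q)\ge0$. In the NS sector $q\in\mathbb Z$ and $D=0$ on the top, so $\Phi(0)=0$. The space $Y(\nu+\xi,\frac12)$ is spanned by $v\otimes\varphi^\xi_{-1/2}f_0$, and $D=-2\delta$ on it by (5.2). Comparison with (5.4) at $q=\pm1$ gives $y=\pm\delta$. Since $\delta\le\frac12|\xi|^2$, the claim follows.

In the R sector $q\in\mathbb Z+\frac12$. On the top of the free field module, $G^0_0$ is a multiple of $\psi^0_0$ with square zero, so it vanishes. Hence $D=0$ on the top of $\mathbb M$, that is, $\Phi(\pm\frac12)=0$. Again the claim follows.

An eigenvector in $Y(\lambda,N)$ gives a composition factor $L_{M+1}(\lambda+\rho_F)$ of $\mathbb M$ under the diagonal currents. Removing the oscillators of $H$ gives such a factor at level $N-N_1$. The module $\mathbb M$ has a Verma filtration indexed by the monomials in the creation operators of $\chi$ and $\psi^\pm$. An integrable irreducible module is a composition factor of no Verma module but its own. So there is a monomial in $\psi^\pm$ of weight $\lambda-\nu$ and level at most $N-N_1$. Take for $\Sigma$ its modes, and apply (5.4). ∎

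### 5.3 Two inequalities

To each $\mu\in P_M$ we attach a weight $\lambda$ and a diagonal highest weight vector $b\in L_M(\mu)\otimes F$.

| Case | Condition | $\lambda$ | $b$ | $\mathcal K(b)-\mathcal K_\lambda$ |
|---|---|---|---|---|
| I | NS, $a(\mu)\ge-\delta$ | $\mu$ | $v_\mu\otimes f_0$ | $0$ |
| II | NS, $a(\mu)\le-2\delta$ | $\mu+\xi$ | $v_\mu\otimes\varphi^\xi_{-1/2}f_0$ | $a(\mu)$ |
| III | R | $\mu$ | $v_\mu\otimes f_0$ | $0$ |

In case III we include in $b$ its partner under the zero mode $\varphi^0_0$. We call $(\xi,\frac12)$ the *critical* mode.

We use two facts about a dominant weight $x$. First, $(\xi,x)\le(\theta,x)$. Second, if $x-\rho$ is dominant, then $(\eta,x)\le(\xi',x)-1$ for all weights $\eta\ne\xi,\xi'$ of $U$.

**Lemma 5.4.** *Let $B$ be the space of diagonal highest weight vectors of weight $\lambda+\rho_F$ in $\bigoplus_{\mu'\in P_M}L_M(\mu')\otimes F$. On the orthogonal complement of $b$ in $B$,*
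$$T_0^{\rm cos}>T_0^{\rm cos}(b),\qquad\mathcal K\ge\mathcal K(b).$$

*Proof.* We have $\mathcal K=p(T_0^{\rm cos}-T_0^{\rm sm})+(p-\gamma)T_0^{\rm sm}$ with $p>\gamma$. So both operators increase with the level in $\mathcal N_\omega$. It suffices to consider joint eigenvectors with $T_0^{\rm sm}=\Delta_\omega$.

Such a vector in $L_M(\mu')\otimes F$ has a non-zero component $v_{\mu'}\otimes f$. Choose a monomial occurring in $f$, and let $\Sigma$ be its set of modes. In case II we count relative to $b$: delete the critical mode if it is present, and add the *hole* $(-\xi,-\frac12)$ if it is absent. If $\Sigma$ is empty, the vector is $b$. Otherwise put $s=\mu-\mu'=\sum_\Sigma\eta$. Then
$$e:=p\big(T_0^{\rm cos}-T_0^{\rm cos}(b)\big)=\sum_\Sigma\big(pr-(\eta,\mu+\rho)\big)+\tfrac12|s|^2.$$
We must show that $e>0$ and $e\ge\gamma(\Delta_\omega-\Delta_{\omega(b)})$, where $\omega(b)$ is the class of $b$.

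In the NS sector the critical mode contributes $\frac12+a(\mu)$, and the hole contributes the opposite amount. Every other mode contributes at least $\frac12+\delta$.

*Case I.* We have $e\ge\frac12-\delta>\gamma\Delta_\xi$. In the vector class $\Sigma$ has at least two elements, so $e\ge1=\gamma\Delta_{\rm vec}$.

*Case II.* The hole contributes at least $2\delta-\frac12$. If it is the only element of $\Sigma$, then $e\ge2\delta-\frac12+\frac12|\xi|^2=\frac52\delta-\frac14>0$. Otherwise $e\ge3\delta>0$. This settles the classes $0$ and $\xi$. In the vector class $\delta=\frac14$, and $\Sigma$ consists of a single mode other than the hole or contains at least two such modes. In both cases $e\ge1$.

*Case III.* The mode $(-\alpha,0)$ contributes at least $\frac13$, and all others at least 1. Since $\frac12|\alpha|^2=\frac13$, we get $e\ge\frac23=\gamma(\Delta_0-\Delta_\xi)$. ∎

**Lemma 5.5.** *The eigenvalues of $D'=D-2(\mathcal K(b)-\mathcal K_\lambda)$ on $Y(\lambda,N)$ are positive, unless $\mu=\lambda=\nu$ and $N=0$.*

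*Proof.* We estimate the terms of (5.3). In the NS sector the mode $(\xi',\frac12)$ contributes $\frac12\big(p-1-(\theta,z)+(\alpha,z)\big)$. Modes with $\eta\ne\xi,\xi'$ contribute at least 1 more than this. Modes with $r\ge\frac32$ contribute positively, because $(\xi,z)\le(\theta,z)\le p-\frac12$.

*Case I.* The critical mode contributes $\frac12(a(\nu)+a(\mu))\ge-\delta$, and $(\xi',\frac12)$ contributes at least $\delta$. We have $(\theta,\lambda-\nu)\le0$. So if the critical mode occurs, then some mode with $(\theta,\eta)<0$ occurs too, and the sum exceeds $1-2\delta>0$. Thus (5.3) is positive unless $\Sigma$ is empty. If it is empty, then $\lambda=\nu$, and the eigenvalue is positive for $N>0$.

*Case II.* Write $a=a(\mu)\le-2\delta$. Then $(\alpha,\mu+\rho)\ge4\delta$, so $(\alpha,z)\ge4\delta$. Hence $(\xi',\frac12)$ contributes at least $2\delta-\frac14>0$. The critical mode contributes $\frac a2-\delta-\frac14$. We must show that (5.3) exceeds $2a$.

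This is clear if the critical mode does not occur. If it occurs once, the difference is at least $-\frac32a-\delta-\frac14\ge2\delta-\frac14>0$. If it occurs twice, then $(\theta,\lambda-\nu)\le1$ forces a mode with $(\theta,\eta)<0$. The difference then exceeds $-a-2\delta-\frac12+1>0$.

*Case III.* Here $z$ is dominant, $(\theta,z)\le p-2$ and $(\alpha,z)=\frac12(\alpha,\mu)\geq0$. The product of $z$ with the long simple root is at least 1. So every mode contributes positively, except that $(-\alpha,0)$ may contribute zero. A non-empty $\Sigma$ cannot consist of this mode alone, since $\nu-\alpha$ and $\nu-2\alpha$ are not dominant. We conclude as in case I. ∎

### 5.4 End of the proof

**Theorem 5.1.** *The module $\mathcal L$ is unitary.*

*Proof.* Let $C_\mu[e]$ be the eigenspace of $T_0^C$ in $C_\mu$ with eigenvalue $e$. It is finite-dimensional, and the values of $e$ form a discrete set that is bounded below. We prove by induction on $e$ that $C_\mu[e]$ is positive definite.

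Take $\lambda$ and $b$ as in Section 5.3. The space $C_\mu[e]\otimes b$ lies in some $Y(\lambda,N)$. If $\mu=\lambda=\nu$ and $N=0$, then $C_\mu[e]$ is spanned by $v$ and there is nothing to prove.

Otherwise, $Y(\lambda,N)$ is the orthogonal sum of $C_\mu[e]\otimes b$ and spaces $C_{\mu'}[e']\otimes b'$, where the $b'\in B$ are joint eigenvectors orthogonal to $b$. Since $T_0^C+T_0^{\rm cos}$ is scalar, Lemma 5.4 gives $e'<e$. So these spaces are positive definite by induction. The operator $\mathcal K-\mathcal K(b)$ is non-negative on them and vanishes on $C_\mu[e]\otimes b$. Hence
$$(D'w,w)+(w,D'w)=4\big(w,(\mathcal K-\mathcal K(b))w\big)\ge0\qquad\text{for all }w\in Y(\lambda,N).$$

Put $w_s=\exp(-sD')w$. The function $(w_s,w_s)$ is non-increasing, and by Lemma 5.5 it tends to zero as $s\to\infty$. Therefore $(w,w)\ge0$. In particular the form on $C_\mu[e]$ is non-negative. As it is non-degenerate, it is positive definite. ∎

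Theorem 5.1, Proposition 1.1 and part 3 of Theorem 1.1 prove Theorem 1.2 for $F(4)$ and $G(3)$. This completes the proof of Theorem 1.2.
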